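\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\st}{\mathrm{star}}
\newcommand{\lk}{\mathrm{link}}

\title{Coarse separation in right-angled Artin groups\\ via random apartments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Bensaid, Genevois and Tessera: the right-angled Artin groups that some family of subexponential growth coarsely separates are exactly those that split over an abelian subgroup. Orienting the hyperplanes at random produces copies of the associated Coxeter group that meet a given set of subexponential growth in finitely many points, and the theorem reduces to the one-endedness of this Coxeter group. The same argument proves the conjecture of these authors on graph products of virtually nilpotent groups.
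\end{abstract}

\tableofcontents

\section{Introduction}

A splitting of a finitely generated group can be seen in its Cayley graph, which is disconnected by a neighbourhood of the edge-group. Several classical theorems go the other way, and recover a splitting from a small separating set. Stallings \cite{Sta} did this for finite sets, Dunwoody and Swenson \cite{DS} studied virtually polycyclic subgroups, and Papasoglu \cite{Pap} treated quasi-lines. In \cite{BGT24}, Bensaid, Genevois and Tessera proposed to measure separating sets, and families of such sets, by their volume growth. The definitions are recalled in \S\ref{sec:prelim}.

\medskip \noindent
Let $\Gamma$ be a finite simple graph, always assumed non-empty. The right-angled Artin group $A(\Gamma)$ is generated by the vertices of $\Gamma$, with one relation $st=ts$ for each edge $\{s,t\}$. We count the empty subgraph as complete, so a disconnected graph is separated by a complete subgraph. Our purpose is to give a simple proof of the main theorem of \cite{BGT}.

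\begin{thm}[Bensaid--Genevois--Tessera]\label{thm:Main}
For a finite graph $\Gamma$, the three conditions below are equivalent:
\begin{itemize}
	\item[(i)] some family of subexponential growth coarsely separates $A(\Gamma)$;
	\item[(ii)] $A(\Gamma)$ admits a splitting over an abelian subgroup;
	\item[(iii)] either $\Gamma$ is complete, or some complete subgraph separates it.
\end{itemize}
\end{thm}

\noindent
The equivalence between (ii) and (iii) goes back to Groves and Hull \cite{GH}. Condition (i) makes these properties invariant under quasi-isometry among right-angled Artin groups, which answers a question of Zaremsky \cite{Zar}. Blot and Salo \cite{BS} have since obtained this invariance through symbolic dynamics. They use a different notion of separation, and point out that they do not recover Theorem~\ref{thm:Main}.

\medskip \noindent
The difficulty lies in $(i) \Rightarrow (iii)$. The proof in \cite{BGT} reduces first to triangle-free graphs and then to cycles. It passes to graph products of finite groups by means of Morse geodesics and quasi-median geometry, and concludes with separation theorems for hyperbolic groups \cite{BGThyp} and for products of trees \cite{BGT24}. Our proof of this implication has none of these steps. It treats all graphs at once, and the only result it quotes is the normal form theorem for graph products. Following \cite{BGT}, call $\Gamma$ \emph{unpinched} when (iii) fails. There are three ingredients.

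\medskip \noindent
{\bf Ingredient 1: Ends of Coxeter groups.} Let $W$ be the right-angled Coxeter group obtained from $A(\Gamma)$ by killing the squares of the generators. If $\Gamma$ is unpinched, then $W$ is one-ended. This is classical \cite{Dav,MT}, and we include a short proof (Lemma~\ref{lem:OneEnd}).

\medskip \noindent
{\bf Ingredient 2: Random apartments.} Orient each parallelism class of edges in the Cayley graph of $A(\Gamma)$ by tossing a coin. Every vertex now has exactly one outgoing edge of each label. Start from a vertex $x$ and follow outgoing edges along all the reduced words of $W$. This traces out a copy $\Sigma_x$ of the Cayley graph of $W$, which we call an \emph{apartment}. In $\mathbb{F}_2 \times \mathbb{F}_2$, for instance, $\Sigma_x$ is a product of two random lines.

\medskip \noindent
{\bf Ingredient 3: A first moment bound.} A vertex $z$ belongs to $\Sigma_x$ with probability at most $2^{-d(x,z)}$. So a set of subexponential growth almost surely meets $\Sigma_x$ in finitely many points, and is likely to miss $\Sigma_x$ altogether when it is far from $x$.

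\medskip \noindent
{\bf Recipe.} Assume that $\Gamma$ is unpinched, and remove from $A(\Gamma)$ a set $Z$ of subexponential growth. Each apartment is one-ended and loses finitely many vertices, so all but finitely many of its vertices lie in a single component of the complement of $Z$. The apartments of two adjacent vertices are joined by infinitely many edges, so this component is the same for all apartments. If $x$ and $y$ are far from $Z$, we can choose the orientations so that $\Sigma_x$ and $\Sigma_y$ miss $Z$. Then $x$ and $y$ both lie in this component.

\paragraph{Discussion.} The argument is no longer when the infinite cyclic vertex-groups are replaced with other groups, so we write it in that generality.

\begin{thm}\label{thm:GP}
Let $\Gamma$ be a finite unpinched graph, and let $\mathcal{G}$ assign to each vertex a finitely generated group with at least three elements. No family of subexponential growth coarsely separates the graph product $\Gamma\mathcal{G}$.
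\end{thm}

\noindent
In \S\ref{sec:other}, we deduce \cite[Conjecture~1.7]{BGT}, which concerns graph products of infinite virtually nilpotent groups.

\medskip \noindent
Several of the ideas have precedents. A graph product is the set of chambers of a right-angled building whose apartments are copies of $W$ (see \cite{Dav}), and an analogy with buildings also guides \cite[\S 5.2]{BGT}. The weights $2^{-n}$ appear in \cite[Lemma~3.6]{BGT}, where they produce one ray of a binary tree that escapes a set of subexponential growth; here they produce a whole apartment. Moving along a path through overlapping subgraphs is the principle behind the persistent families of \cite{BGT24}. Bourdon and Pajot \cite{BP} averaged over well-spread families of curves in boundaries of Fuchsian buildings, and first moment bounds are a standard tool in percolation \cite{LP}. Finally, the complete subgraph of possible last letters, on which Lemma~\ref{lem:OneEnd} relies, is also used in \cite{BS}.

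\section{Preliminaries}\label{sec:prelim}

\noindent
Let $X$ be a connected graph of bounded degree, with path metric $d$ and closed balls $B(x,r)$. For a set of vertices $Z$, we write $Z^{+L}$ for the set of vertices at distance at most $L$ from $Z$, and $X \setminus Z$ for the subgraph induced by the vertices outside $Z$. The next two definitions come from \cite{BGT24,BGT}.

\begin{definition}
A family $\mathcal{Z}$ of sets of vertices \emph{coarsely separates} $X$ if, for some $L \geq 0$, the following holds. For each $D \geq 0$, there are a member $Z \in \mathcal{Z}$ and two vertices at distance $\geq D$ from $Z$ that lie in different components of $X \setminus Z^{+L}$.
\end{definition}

\noindent
One may also allow $k$-coarsely connected components for some $k \geq 1$, as in \cite[Definition~2.1]{BGT}. This gives the same notion, because vertices in different $k$-coarsely connected components are in different components.

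\begin{definition}
The \emph{growth} of $\mathcal{Z}$ is the function
$$V_{\mathcal{Z}}(r) := \sup \{ |Z \cap B(z,r)| : Z \in \mathcal{Z}, \ z \in Z \}.$$
It is \emph{subexponential} if $\limsup_{r \to \infty} V_\mathcal{Z}(r)^{1/r} \leq 1$.
\end{definition}

\noindent
These definitions apply to a finitely generated group through its Cayley graphs. The existence of a coarsely separating family of subexponential growth does not depend on the finite generating set: a change of generators is biLipschitz and replaces edges with paths of bounded length, which is absorbed by increasing $L$.

\medskip \noindent
A locally finite graph is \emph{one-ended} if it is connected and infinite, and every finite set of vertices is contained in a finite set with connected complement. A group \emph{splits} over a subgroup $H$ if it is an HNN extension over $H$, or an amalgam $A \ast_H B$ with $H \neq A,B$.

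\section{Coarse separation in graphs with random apartments}

\noindent
We begin with the probabilistic part of the proof, in which no group is involved.

\begin{definition}\label{def:Apartments}
Let $X$ be a connected graph of bounded degree. A \emph{system of random apartments} in $X$ is a family $(\Sigma_x)_{x \in V(X)}$ of random subgraphs, defined on a common probability space, such that:
\begin{itemize}
	\item[(A1)] $\Sigma_x$ is one-ended and contains $x$;
	\item[(A2)] if $x$ and $y$ are adjacent, then infinitely many edges of $X$ join a vertex of $\Sigma_x$ to a vertex of $\Sigma_y$;
	\item[(A3)] $\mathbb{P}(z \in \Sigma_x) \leq 2^{-d(x,z)}$ for all vertices $x$ and $z$.
\end{itemize}
\end{definition}

\begin{prop}\label{prop:Criterion}
If $X$ has a system of random apartments, then every coarsely separating family $\mathcal{Z}$ satisfies $\limsup_{r \to \infty} V_\mathcal{Z}(r)^{1/r} \geq \sqrt{2}$. In particular, its growth is not subexponential.
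\end{prop}

\noindent
For a set of vertices $Y$ and a vertex $x$, put
$$h_Y(x) := \sum_{z \in Y} 2^{-d(x,z)}.$$
The proposition will follow from a statement about a single set.

\begin{lemma}\label{lem:Connect}
Suppose that $X$ has a system of random apartments. If $h_Y(x)+h_Y(y)<1$, then $x$ and $y$ lie in the same component of $X \setminus Y$.
\end{lemma}

\begin{proof}
For every vertex $p$, (A3) and the triangle inequality give
$$\mathbb{E}\,|\Sigma_p \cap Y| \leq h_Y(p) \leq 2^{d(p,x)} h_Y(x) < \infty.$$
There are countably many vertices, so almost surely all the sets $\Sigma_p \cap Y$ are finite. Moreover, $\Sigma_x \cup \Sigma_y$ meets $Y$ with probability at most $h_Y(x)+h_Y(y)<1$. We can therefore fix an outcome for which every $\Sigma_p \cap Y$ is finite and $\Sigma_x \cup \Sigma_y$ is disjoint from $Y$.

\medskip \noindent
Since $\Sigma_p$ is one-ended, a unique component $C_p$ of $X \setminus Y$ contains all but finitely many of its vertices. Let $p$ and $q$ be adjacent. Only finitely many edges have an endpoint in the finite set $(\Sigma_p \setminus C_p) \cup (\Sigma_q \setminus C_q)$, so by (A2) some edge joins $C_p$ to $C_q$. Hence $C_p=C_q$. As $X$ is connected, it follows that $C_x=C_y$. Finally, $\Sigma_x$ is connected and disjoint from $Y$, so $x \in \Sigma_x \subset C_x$. Likewise $y \in C_y$.
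\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Criterion}.]
Let $\mathcal{Z}$ be a family with $\limsup V_\mathcal{Z}(r)^{1/r} < \sqrt{2}$. Fix $L \geq 0$, and let $N$ bound the cardinalities of the balls of radius $L$. Take $Z \in \mathcal{Z}$ and put $Y:=Z^{+L}$. A ball of radius $r$ that meets $Z$ lies in a ball of radius $2r$ centred in $Z$. So, for every vertex $x$ and every $n \geq 0$,
$$|Y \cap B(x,n)| \leq N \, |Z \cap B(x,n+L)| \leq N \, V_\mathcal{Z}(2n+2L).$$
If $d(x,Z) \geq D \geq L$, we get
$$h_Y(x) \leq N \sum_{n \geq D-L} 2^{-n} \, V_\mathcal{Z}(2n+2L).$$
This is the tail of a convergent series that depends on neither $Z$ nor $x$. Choose $D$ so that it is less than $1/2$. By Lemma~\ref{lem:Connect}, for every $Z \in \mathcal{Z}$, all the vertices at distance $\geq D$ from $Z$ lie in one component of $X \setminus Z^{+L}$. Since $L$ was arbitrary, $\mathcal{Z}$ does not coarsely separate $X$.
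\end{proof}

\section{Coarse separation in graph products}

\noindent
Here we prove Theorem~\ref{thm:GP}. We recall the normal form in \S\ref{sec:words}, use it to show that $W$ is one-ended in \S\ref{sec:ends}, and construct the apartments in \S\ref{sec:proofGP}.

\subsection{Reduced words}\label{sec:words}

\noindent
Let $\mathcal{G}=\{G_s \mid s \in V(\Gamma)\}$ be a collection of groups. The \emph{graph product} $\Gamma \mathcal{G}$ is the quotient of their free product obtained by making $G_s$ commute with $G_t$ for every edge $\{s,t\}$. It is $A(\Gamma)$ when each $G_s=\langle s \rangle$ is infinite cyclic, and it is the right-angled Coxeter group $W$ when each $G_s = \langle s \rangle$ has order two. We identify a set of vertices $\Lambda$ with the subgraph it induces, and write $\langle \Lambda \rangle$ for the subgroup generated by the $G_s$ with $s \in \Lambda$. The set of neighbours of $s$ is $\lk(s)$, and $\st(s):=\lk(s) \cup \{s\}$.

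\medskip \noindent
A \emph{word} of \emph{type} $(s_1, \ldots, s_n)$ is an expression $g_1 \cdots g_n$ with \emph{syllables} $g_i \in G_{s_i} \setminus \{1\}$. It is \emph{reduced} if, whenever $i<j$ and $s_i=s_j$, some $s_k$ with $i<k<j$ lies outside $\st(s_i)$. This depends only on the type. A \emph{shuffle} exchanges two consecutive syllables from adjacent vertex-groups. A word that is not reduced can be shortened by shuffling two syllables of the same vertex-group next to each other and multiplying them.

\begin{thm}[Normal form \cite{Gre}; see also \cite{HW}]\label{thm:NF}
Every element of $\Gamma\mathcal{G}$ is represented by a reduced word, which is unique up to shuffles.
\end{thm}

\noindent
We will use two immediate consequences.
\begin{itemize}
	\item[(N1)] Two reduced words of the same type that represent the same element are identical. Indeed, shuffles preserve the order of the syllables from any one vertex-group.
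	\item[(N2)] The type of a reduced word representing an element of $\langle \Lambda \rangle$ involves only vertices of $\Lambda$. Indeed, shortening and shuffling never introduce a new vertex.
\end{itemize}

\noindent
We equip $W$ with the generating set $V(\Gamma)$ and the corresponding length $|\cdot|$. By Theorem~\ref{thm:NF}, its reduced words are exactly its geodesic words. The relators have even length, so $|ws|=|w| \pm 1$ for all $w \in W$ and $s \in V(\Gamma)$. Thus each edge of the Cayley graph of $W$ joins $s_1 \cdots s_{n-1}$ to $s_1 \cdots s_n$, for some reduced word $s_1 \cdots s_n$.

\subsection{Ends of right-angled Coxeter groups}\label{sec:ends}

\noindent
Note that $\Gamma$ is unpinched exactly when $\Gamma \setminus K$ is non-empty and connected for every complete subgraph $K$.

\begin{lemma}\label{lem:OneEnd}
If $\Gamma$ is finite and unpinched, then the Cayley graph of $W$ is one-ended.
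\end{lemma}

\begin{proof}
For $w \in W$, let $K(w):=\{ s \in V(\Gamma) : |ws|<|w| \}$. Given a reduced word for $w$, we have $s \in K(w)$ if and only if this word contains an occurrence of $s$ followed only by letters of $\st(s)$. Of two such occurrences, one follows the other, so $K(w)$ is complete. The same description shows that $K(wu) \subset K(w) \cup \{u\}$ for $u \notin K(w)$. Since $K(w)$ is never all of $\Gamma$, there is no longest element, and $W$ is infinite.

\medskip \noindent
It remains to show that $W_n:=\{w : |w| \geq n\}$ induces a connected subgraph for every $n$. This is clear for $n=0$. Assume it for $n$, and join two given vertices of $W_{n+1}$ by a path in $W_n$. Whenever this path visits a vertex $w$ of length $n$, it does so along a subpath $ws,w,wt$ with $s,t \notin K(w)$. Choose a path $s=u_0,u_1, \ldots, u_m=t$ in the connected graph $\Gamma \setminus K(w)$, and replace the subpath with
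$$wu_0, \ wu_0u_1, \ wu_1, \ wu_1u_2, \ \ldots, \ wu_{m-1}u_m, \ wu_m.$$
This is a path because $u_i$ and $u_{i+1}$ commute. Its vertices have lengths $n+1$ and $n+2$, because $u_i \notin K(w)$ and $u_{i+1} \notin K(wu_i)$. After these replacements, the whole path lies in $W_{n+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GP}}\label{sec:proofGP}

\noindent
Let $\Gamma$ and $\mathcal{G}$ be as in the theorem, and write $G:=\Gamma\mathcal{G}$. Since $|G_s| \geq 3$, we can choose a finite symmetric generating set $T_s \subset G_s \setminus \{1\}$ of $G_s$ with $|T_s| \geq 2$. For $A(\Gamma)$, take $T_s=\{s,s^{-1}\}$. Let $X$ be the Cayley graph of $G$ with respect to $\bigcup_s T_s$. By Proposition~\ref{prop:Criterion}, it is enough to construct a system of random apartments in $X$.

\medskip \noindent
Call a pair $(s, g \langle \st(s) \rangle)$, where $s \in V(\Gamma)$ and $g \in G$, a \emph{hyperplane}. Independently for each hyperplane, pick a uniformly random element of $T_s$, and denote it by $\epsilon_s(g)$. So $\epsilon_s(g)$ depends on $g$ only through the coset $g \langle \st(s) \rangle$. Define
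$$g \ast s := g \, \epsilon_s(g),$$
which is a neighbour of $g$ in $X$. If $s$ and $t$ are adjacent and $a \in G_s$, then $\epsilon_t(ga)=\epsilon_t(g)$, and this element commutes with $a$. Therefore
\begin{equation}\label{eq:Parallel}
(ga) \ast t = (g \ast t)\, a \qquad \text{for all } g \in G, \ a \in G_s, \ t \in \lk(s).
\end{equation}
Taking $a=\epsilon_s(g)$ gives $(g \ast s) \ast t = g \, \epsilon_t(g) \epsilon_s(g)$. The last two factors commute, so $(g \ast s) \ast t = (g \ast t) \ast s$ whenever $s$ and $t$ are adjacent.

\medskip \noindent
Given $x \in G$ and $w \in W$, choose a reduced word $s_1 \cdots s_n$ for $w$ and set
$$x \ast w := ( \cdots ((x \ast s_1) \ast s_2) \cdots ) \ast s_n.$$
We have just seen that shuffles do not change the result, so this is well defined by Theorem~\ref{thm:NF}. The formula expresses $x^{-1}(x \ast w)$ as a word of type $(s_1, \ldots, s_n)$, which is reduced. By Theorem~\ref{thm:NF} again,
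\begin{equation}\label{eq:Type}
\text{the type of any reduced word for $x^{-1}(x \ast w)$ spells a reduced word for $w$.}
\end{equation}
In particular, the map $w \mapsto x \ast w$ is injective. It sends $1$ to $x$, and it sends edges to edges by the last sentence of \S\ref{sec:words}. Let $\Sigma_x$ be the image of the Cayley graph of $W$ under this map. Then (A1) holds by Lemma~\ref{lem:OneEnd}.

\begin{claim}
The subgraphs $\Sigma_x$ satisfy \emph{(A2)}.
\end{claim}

\begin{proof}
Let $y=xa$ with $a \in T_s$. If $\lk(s)$ were complete, then $\Gamma \setminus \lk(s)$ would be connected with $s$ as an isolated vertex, and $\Gamma=\st(s)$ would be complete. So $\lk(s)$ contains two distinct non-adjacent vertices $t$ and $u$. The words $(tu)^n$ are reduced, and repeated use of \eqref{eq:Parallel} gives
$$y \ast (tu)^n = \big( x \ast (tu)^n \big)\, a \qquad \text{for all } n \geq 0.$$
Thus each of the infinitely many vertices $x \ast (tu)^n$ of $\Sigma_x$ has a neighbour in $\Sigma_y$.
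\end{proof}

\begin{claim}
The subgraphs $\Sigma_x$ satisfy \emph{(A3)}.
\end{claim}

\begin{proof}
Fix a reduced word $g_1 \cdots g_n$ for $x^{-1}z$, of type $(s_1, \ldots, s_n)$, and put $x_i:=xg_1 \cdots g_i$ for $0 \leq i \leq n$. These data are not random. Suppose that $z \in \Sigma_x$. By \eqref{eq:Type}, we have $z= x \ast (s_1 \cdots s_n)$. This expresses $x^{-1}z$ as a word of type $(s_1, \ldots, s_n)$, which must be $g_1 \cdots g_n$ by (N1). Hence
\begin{equation}\label{eq:Coins}
\epsilon_{s_i}(x_{i-1})=g_i \qquad \text{for } i=1, \ldots, n.
\end{equation}
Conversely, \eqref{eq:Coins} implies $z \in \Sigma_x$. If some $g_i$ lies outside $T_{s_i}$, this event is empty. Otherwise $x_0, \ldots, x_n$ is a path in $X$, so $n \geq d(x,z)$.

\medskip \noindent
The conditions in \eqref{eq:Coins} concern $n$ different hyperplanes. For if two of them coincided, we would have $i<j$ with $s_i=s_j$ and $g_i \cdots g_{j-1} \in \langle \st(s_i) \rangle$. This subword is reduced, so (N2) would put all of $s_i, \ldots, s_{j-1}$ in $\st(s_i)$, and $g_1 \cdots g_n$ would not be reduced. The conditions are therefore independent. Each has probability at most $1/2$, so $\mathbb{P}(z \in \Sigma_x) \leq 2^{-n} \leq 2^{-d(x,z)}$.
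\end{proof}

\noindent
So $(\Sigma_x)_{x \in G}$ is a system of random apartments in $X$, and Theorem~\ref{thm:GP} follows from Proposition~\ref{prop:Criterion}. \qed

\section{Coarse separation in right-angled Artin groups}

\noindent
Only the easy implications of Theorem~\ref{thm:Main} remain. They use the following standard fact, which we prove for completeness.

\begin{lemma}\label{lem:Split}
If a finitely generated group $G$ splits over a subgroup $H$, then the family $\{H\}$ coarsely separates $G$.
\end{lemma}

\begin{proof}
The Bass--Serre tree $\mathcal{T}$ of the splitting has no leaf and one orbit of edges, and $H$ is the stabiliser of the midpoint $m$ of some edge. As $a$ ranges over a finite symmetric generating set, the segments $[m,am]$ contain finitely many points of the orbit $Gm$, say $f_1m, \ldots, f_rm$. Let $L$ be the largest word length of the $f_i$. If $[gm,gam]$ contains $m$, then $g^{-1}m=f_im$ for some $i$, so $gf_i \in H$ and $g \in H^{+L}$. Hence the map $g \mapsto gm$ sends each component of $G \setminus H^{+L}$ into one of the two components of $\mathcal{T} \setminus \{m\}$. Both of these contain points $gm$ arbitrarily far from $m$. The corresponding elements $g$ are arbitrarily far from $H$, because the map is Lipschitz and sends $H$ to $m$.
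\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
The implication $(i) \Rightarrow (iii)$ is Theorem~\ref{thm:GP} for infinite cyclic vertex-groups.

\medskip \noindent
Assume (iii). If $\Gamma$ is complete, then $A(\Gamma) \cong \mathbb{Z}^n$ with $n \geq 1$, which is an HNN extension over $\mathbb{Z}^{n-1}$. Otherwise, $\Gamma$ is the union of two proper induced subgraphs $\Gamma_1, \Gamma_2$ whose intersection $K$ is complete. Then $A(\Gamma)=A(\Gamma_1) \ast_{A(K)} A(\Gamma_2)$ with $A(K)$ abelian. This proves (ii).

\medskip \noindent
Assume (ii), and let $H$ be an abelian subgroup over which $A(\Gamma)$ splits. By Lemma~\ref{lem:Split}, $\{H\}$ coarsely separates $A(\Gamma)$. The group $A(\Gamma)$ acts properly and cocompactly by isometries on a CAT(0) cube complex (see \cite{Cha}), and every abelian subgroup of such a group is finitely generated and undistorted \cite[II.7.1 and II.7.6]{BH}. So $\{H\}$ has polynomial growth, which proves (i).
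\end{proof}

\section{Other applications}\label{sec:other}

\paragraph{A uniform growth rate.} For $A(\Gamma)$, the graph $X$ of \S\ref{sec:proofGP} is the standard Cayley graph. Proposition~\ref{prop:Criterion} therefore gives a bound that does not depend on $\Gamma$.

\begin{cor}
If $\Gamma$ is finite and unpinched, then every family $\mathcal{Z}$ that coarsely separates the standard Cayley graph of $A(\Gamma)$ satisfies $\limsup_{r \to \infty} V_\mathcal{Z}(r)^{1/r} \geq \sqrt{2}$. \qed
\end{cor}

\paragraph{Vertex-groups of subexponential growth.} When the vertex-groups are infinite and virtually nilpotent, the next statement is \cite[Conjecture~1.7]{BGT}.

\begin{cor}\label{cor:Conj}
Let $\Gamma$ be a finite graph, and let $\mathcal{G}$ assign to each vertex a finitely generated group of subexponential growth with at least three elements. Suppose that $\Gamma \mathcal{G}$ is infinite. Then some family of subexponential growth coarsely separates $\Gamma\mathcal{G}$ if and only if $\Gamma$ is complete or has a separating complete subgraph.
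\end{cor}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:GP}. If a complete subgraph $K$ separates $\Gamma$, then $\Gamma \mathcal{G}$ splits over $\langle K \rangle = \prod_{s \in K} G_s$. This subgroup has subexponential growth, and it is undistorted because it is a retract. So Lemma~\ref{lem:Split} provides the required family. If $\Gamma$ is complete, then $\Gamma\mathcal{G}$ itself has subexponential growth, and so has the family of spheres centred at $1$. This family coarsely separates, with $L=0$: for every integer $D \geq 1$, the sphere of radius $D$ separates $1$ from the elements of length $2D$, which exist because $\Gamma\mathcal{G}$ is infinite.
\end{proof}

\noindent
Corollary~\ref{cor:Conj} also answers \cite[Question~1.8]{BGT} for graph products of finite groups of order at least three. For graphs with no induced square, this case is contained in \cite[Theorem~1.10]{BGThyp}. Vertex-groups of order two cannot be allowed in Theorem~\ref{thm:GP}: the pentagon is unpinched, but its right-angled Coxeter group is quasi-isometric to the hyperbolic plane, which a geodesic coarsely separates.

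\end{document}
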